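\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cst}{C^{\mathrm{st}}}
\newcommand{\Com}{C_{\mathrm{omn}}}
\newcommand{\hd}{^{\mathrm{h}}}
\newcommand{\tl}{^{\mathrm{t}}}
\newcommand{\Find}{\mathsf{Find}}

\begin{document}

\title{The Exact Circuit-Size Threshold for Adversaries with Computationally Bounded Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An adversary sees an $rn$-bit function of an $n$-bit codeword and then flips up to $pn$ bits. Ruzomberka, Wang and Love proved that the capacity is $1-H(p)$ if $r<1-H(p)$ and the function has circuits of polynomial size. We find the circuit size at which this statement stops being true. For an explicit exponent $\Gamma(p,r)$, positive for all $r<1-H(p)$, the capacity against circuits of size $2^{\gamma n}$ is $1-H(p)$ when $r<1-H(p)$ and $\gamma<\Gamma(p,r)$. For $r>0$, it is strictly smaller when either inequality is strictly reversed, even with stochastic encoding. For every $p$ and all small $r>0$ we also determine the capacity beyond the threshold: at $\gamma=1-H(p)-r$ it drops to $1-H(p)-r$ and stays there. In particular, Langberg's lower bound for unrestricted observations is tight in this range. If the Gilbert--Varshamov bound is asymptotically tight, our bounds give the deterministic capacity at all parameters off the threshold.
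\end{abstract}

\begin{IEEEkeywords}
Adversarial channels, capacity, circuit complexity, partially oblivious channels
\end{IEEEkeywords}

\section{Introduction}

A binary channel that flips a fraction $p$ of the bits at random has capacity $C_p=1-H(p)$. If the flips are chosen by an adversary who has read the codeword, the capacity is the best rate of a code of relative distance $2p$. That rate is smaller, and for $p<1/4$ it is unknown. This paper locates the point at which a limited adversary becomes more harmful than random noise.

\subsection{Limiting the Adversary}

Two kinds of limitation have been studied. The first restricts the computation that produces the error pattern \cite{Lipton,GS}. The second restricts what the adversary knows. The rate $C_p$ is achievable if the adversary sees nothing \cite{CN}, sees the codeword through a sufficiently noisy channel \cite{DJL}, or reads a chosen fraction $r<C_p$ of its coordinates \cite{Wang}.

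\subsection{Unrestricted vs.\ Bounded Observations}

Langberg \cite{Langberg} allowed the adversary to see an arbitrary $rn$-bit function of the codeword. He proved that the capacity is at least $C_p-r$ for $r<C_p/3$.

Ruzomberka, Wang and Love \cite{RWL} required this function to have a circuit of size $cn^s$, and left the subsequent choice of the error unrestricted. Their main theorem states that the capacity is $C_p$ for all $r<C_p$. Their union bound has room for circuits of size $2^{\gamma n}$ with a small $\gamma$, but its concentration exponent is at most $(C_p-r)/30$ and vanishes as $r\to C_p$. They also sketch an argument that unrestricted observations reduce the capacity for some $p$ and $r$. These results leave open how large the circuits may be, and what happens when they are larger.

\subsection{This Work}

Theorem~\ref{thm:main} answers the first question for all $p$ and $r$. It replaces polynomial size by size $2^{\gamma n}$ for every $\gamma$ below an explicit exponent $\Gamma(p,r)$, which stays bounded away from zero as $r\to C_p$. It also shows that neither this exponent nor the range of $r$ can be enlarged.

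Theorem~\ref{thm:small} answers the second question for every $p$ and all small $r$. Theorem~\ref{thm:rest} treats the remaining parameters. It shows, among other things, that a formula valid for all parameters would determine the optimal rate--distance tradeoff of binary codes.

Section~\ref{sec:model} states the model and results, and Section~\ref{sec:overview} describes the method and its sources. Sections~\ref{sec:main}--\ref{sec:rest} contain the proofs.

\section{Channel Model \& Results}\label{sec:model}

\subsection{Notation}

Logarithms are to base $2$, and $H$ denotes entropy or the binary entropy function. We fix $p\in(0,1/2)$ and put $C_p=1-H(p)$ and $\theta=1-2p$. Words are identified with their supports, $|x|$ is Hamming weight, and $d(x,y)=|x\oplus y|$. Let $\B=\{e\in\{0,1\}^n:|e|\le pn\}$. For sets of words, $S\oplus E=\{x\oplus e:x\in S,\ e\in E\}$.

Let $A(n,d)$ be the largest size of a binary code of length $n$ with all distances \emph{greater than} $d$. Put
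\begin{align*}
\bar R(\delta)&=\limsup_n \tfrac1n\log A(n,\delta n),\\
\Com(p)&=\liminf_n \tfrac1n\log A(n,2\lfloor pn\rfloor).
\end{align*}
The latter is the capacity against an adversary who sees the whole codeword. It is zero for $p\ge1/4$.

\subsection{Channel Model}

\textbf{Encoding and decoding:} The message $M$ is uniform on $[N]$, where $N=\lfloor2^{Rn}\rfloor$. A deterministic code sends $X=x_M\in\{0,1\}^n$. A stochastic code draws $X$ from a distribution depending on $M$. The receiver applies a decoder $\phi$ to the received word.

\textbf{Adversary:} Knowing the code, the adversary chooses an observation function $f:\{0,1\}^n\to\{0,1\}^{\lfloor rn\rfloor}$ and an error $e_\psi\in\B$ for each value $\psi$ of $f$. The received word is $X\oplus e_{f(X)}$.

\subsection{Adversary's Computational Bound}

The function $f$ must have a Boolean circuit of fan-in two and size at most $2^{\gamma n}$. Here $0<\gamma\le\infty$, and $\gamma=\infty$ means no restriction. The map $\psi\mapsto e_\psi$ is always arbitrary. Every $\gamma>0$ covers all the classes considered in \cite{RWL}.

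Our attacks use randomness that is shared by $f$ and $\psi\mapsto e_\psi$ and is independent of $(M,X)$. This adds no power, since its best value can be fixed. For the same reason an attack may fail or exceed its budget with probability $o(1)$; it then uses the zero error.

\subsection{Capacity}

The error probability of a code is the maximum, over adversaries, of $\PP(\phi(X\oplus e_{f(X)})\ne M)$. A rate is achievable if codes of that rate have error probability tending to zero. The supremum of achievable rates is $C(p,r,\gamma)$ for deterministic codes and $\Cst(p,r,\gamma)$ for stochastic codes. The adversary can imitate a binary symmetric channel BSC$(p')$ for any $p'<p$, so $C\le\Cst\le C_p$.

\subsection{Main Results}

Let $\delta_0=2p(1-p)$ and $\delta_1=\min\{2p,1/2\}$. For $0\le\delta\le\delta_1$ define
\[
q_\delta=\frac{p-\delta/2}{1-\delta},\qquad g(\delta)=H(p)-\delta-(1-\delta)H(q_\delta).
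\]
As we shall see, $g(\delta)n$ bits of observation suffice to push a codeword to a random point equally close to a second codeword at distance $\delta n$. We have $g(0)=0$ and $g'(\delta)=-\frac12\log(4q_\delta(1-q_\delta))>0$.

Two Bernoulli$(p)$ bits that differ with probability $\delta$ have joint entropy $H(\delta)+H(p)-g(\delta)$. This is at most $2H(p)$, so
\begin{equation}\label{eq:tangent}
1-H(\delta)+g(\delta)\ge C_p,
\end{equation}
with equality only at $\delta=\delta_0$. The threshold exponent is
\begin{equation}\label{eq:Gamma}
\Gamma(p,r)=\begin{cases}
C_p-r,& r\le g(\delta_0),\\
1-H(g^{-1}(r)),& g(\delta_0)<r<g(\delta_1),\\
1-H(\delta_1),& r\ge g(\delta_1).
\end{cases}
\end{equation}
By \eqref{eq:tangent}, $C_p-r\le\Gamma\le C_p$, and $\Gamma>0$ for all $r\le C_p$.

\begin{theorem}\label{thm:main}
Let $p\in(0,1/2)$, $r\in[0,1]$ and $\gamma>0$.
\begin{enumerate}
\item[(a)] If $r<C_p$ and $\gamma<\Gamma(p,r)$, then $C(p,r,\gamma)=\Cst(p,r,\gamma)=C_p$.
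\item[(b)] If $r>C_p$, or if $r>0$ and $\gamma>\Gamma(p,r)$, then $\Cst(p,r,\gamma)<C_p$.
\end{enumerate}
Part (a) holds, with exponentially small error probability, for every prescribed family of at most $2^{2^{\gamma n}}$ observation functions.
\end{theorem}

For example, let $p=0.1$, so that $C_p\approx0.531$. The exponent is $C_p-r$ up to $r\approx0.211$. It then decreases to $1-H(0.2)\approx0.278$, which it reaches at $r\approx0.269$, and is constant afterwards.

\begin{theorem}\label{thm:small}
For every $p\in(0,1/2)$ there is $r_0>0$ such that, for $0<r<r_0$,
\[
C(p,r,\gamma)=\Cst(p,r,\gamma)=\begin{cases}C_p,&\gamma<C_p-r,\\ C_p-r,&C_p-r<\gamma\le\infty.\end{cases}
\]
\end{theorem}

Thus, for small $r$, circuits just above the threshold are as harmful as arbitrary functions. For the other parameters, let $\Gamma^*=\Gamma^*(p,r)$ be the infimum of
\[
(1-\alpha)C_p+\alpha\bar R(\delta)
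\]
over $0<\alpha\le1$ and $0<\delta<\delta_1$ with $\alpha g(\delta)<r$.

\begin{theorem}\label{thm:rest}
Let $r>0$ and $\gamma>0$.
\begin{enumerate}
\item[(a)] If $r<\Gamma$, then $C(p,r,\infty)\ge\Gamma$.
\item[(b)] If $\gamma>\Gamma^*$, then $\Cst(p,r,\gamma)\le\Gamma^*$.
\item[(c)] If $r\ge C_p$, or if $r\ge\Gamma^*$ and $\gamma>\Gamma^*$, then $C(p,r,\gamma)=\Com(p)$.
\item[(d)] If $r>C_p$, then for every $\delta\in(0,2p)$,
\[
\Cst(p,r,\gamma)\le\max\{\bar R(\delta),\,(1-2p+\delta)C_p\}.
\]
\end{enumerate}
The first case of (c), and (d), hold already for circuits of size $n^3$.
\end{theorem}

The first case of (c) was anticipated for random codes in a footnote of \cite{RWL}, and has an analogue in \cite{DJL}. For $\delta_0<\delta<\delta_1$ the bound in (d) is smaller than $C_p$ and does not depend on $r$. So, in the polynomial-size model with $s\ge3$, the capacity jumps at $r=C_p$ even for stochastic codes.

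\begin{corollary}\label{cor:GV}
Suppose that $\bar R(\delta)=1-H(\delta)$ for all $\delta<1/2$. Then, for $r>0$ and $\gamma\ne\Gamma$,
\[
C(p,r,\gamma)=\begin{cases}C_p,& r<C_p\text{ and }\gamma<\Gamma,\\ \Gamma,& r<\Gamma<\gamma,\\ 1-H(\delta_1),&\text{otherwise.}\end{cases}
\]
\end{corollary}

The hypothesis of the corollary is an open problem. The three theorems are unconditional.

\section{Proof Outline, Overview of Proof Technique}\label{sec:overview}

\subsection{Achievability Scheme}

The codewords $x_1,\dots,x_N$ are independent and uniform. The decoder outputs the unique message whose codeword is within distance $pn$ of the received word, and otherwise fails. Against a given adversary, call $m'\neq m$ a \emph{witness} for $m$ if $x_{m'}\in x_m\oplus e_{f(x_m)}\oplus\B$. A message is decoded incorrectly only if it has a witness.

\subsection{Preliminaries}

We use the following standard facts.
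\begin{enumerate}
\item[(F1)] A binomial variable with mean $\mu$ is at least $t$ with probability at most $2^{-t}$, provided $t\ge6\mu$.
\item[(F2)] A multitape Turing machine running for $t$ steps is simulated by a circuit of size $O(t\log t)$ \cite{PF}. We write the shared randomness on its tapes and then hardwire it.
\item[(F3)] If all independent sets of a finite graph have size at most $A$, then two i.i.d.\ random vertices, with any distribution, are equal or adjacent with probability at least $1/A$ \cite{MS}.
\item[(F4)] For $\tau<1/2$, $\bar R(2\tau(1-\tau))\le1-H(\tau)$. This is the Elias--Bassalygo bound \cite{MWS}.
\item[(F5)] Suppose that subsets of prescribed sizes, of total size $k$, are drawn uniformly and independently from disjoint sets. The number of drawn elements in a fixed set exceeds its mean by $\epsilon k$ with probability at most $\exp(-2\epsilon^2k)$ \cite{Hoeffding}.
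\end{enumerate}
We also need a blockwise form of the reverse Shannon theorem \cite{BSST}.

\begin{lemma}\label{lem:sim}
Fix a binary channel $W$, a distribution $Q$ on $\{0,1\}$ of full support, and $\epsilon>0$. There are a linear-time encoder and a decoder, sharing randomness, with the following property. On every input $z\in\{0,1\}^n$, the decoder's output has law $W^n(\cdot|z)$, and the encoder sends at most $\sum_iD(W(\cdot|z_i)\|Q)+\epsilon n$ bits with probability $1-o(1)$, uniformly in $z$. The proof is in Appendix~\ref{app:sim}.
\end{lemma}

\subsection{Overview of the Proofs}

\textbf{Achievability:} The adversary has a set $E$ of at most $2^{rn}$ errors. One codeword can be a witness only for messages whose codewords lie in a translate of $E\oplus\B$, and this set has density at most about $2^{-\Gamma n}$. A successful attack therefore needs about $2^{\Gamma n}$ different witnesses. For a fixed $f$ we show that this has probability about $2^{-2^{\Gamma n}}$.

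\textbf{Converse:} The adversary adds oblivious noise to one part of the block. It then searches a hardwired sample of codewords for a partner that explains this part equally well and is close to $X$ on the other part. Taking the first such partner is not enough, because the decoder could favor the codeword with fewer neighbors. We give a recursive search whose output is exactly exchangeable with its input, and whose mean cost is no more than the length of the naive scan.

\textbf{Exact capacity:} For Theorem~\ref{thm:small} we prove that, at a rate slightly below $C_p$, the Hamming balls around the words of any code overlap as much as those of a random code, up to subexponential factors.

\textbf{Prior work:} Combining list decodability with a count of circuits is the approach of \cite{RWL}, which builds on \cite{Langberg}. We replace their concentration inequalities by a maximal-family argument in the spirit of \cite{KW}. Symmetric attacks are classical \cite{CN}, and pushing toward a hardwired codeword appears in \cite{GS}. Our splitting of the block is modeled on the straight-line bound \cite{SGB}, and our pairs of codewords come from the Elias--Bassalygo argument. The recursive search is a sampling version of the greedy matching oracle of \cite{NO}, whose average cost on finite graphs was analyzed in \cite{YYI,Behnezhad}.

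The overlap bound follows the plan used for the reliability function of the BSC in \cite{Litsyn,BM,Burnashev}: bound the distance distribution from below, then apply inclusion--exclusion. There, \cite{BM} obtains tightness on an interval below the critical rate for crossover probabilities at least $0.046$. We need a bound at a fixed error weight, for every $p$. We obtain it by applying the moment inequality of Sidelnikov \cite{Sidelnikov} to very small subcodes.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Achievability}\label{sec:ach}

\begin{lemma}\label{lem:sumset}
If $E\subseteq\B$ and $|E|\le2^{rn}$, then $|E\oplus\B|\le2\cdot2^{(1-\Gamma)n}$.
\end{lemma}

\begin{proof}
In the first case of \eqref{eq:Gamma}, use $|E\oplus\B|\le|E||\B|$. In the third, use that all sums have weight at most $2pn$.

In the second case let $\delta=g^{-1}(r)$. At most $2^{H(\delta)n}$ words have weight below $\delta n$. Fix $e\in\B$. For $0<u\le1\le w$, the number of $e'\in\B$ with $|e\oplus e'|\ge\delta n$ is at most
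\begin{align*}
&\sum_{e'\in\{0,1\}^n}u^{|e'|-pn}w^{|e\oplus e'|-\delta n}\\
&\quad=u^{-pn}w^{-\delta n}(1+uw)^{n-|e|}(u+w)^{|e|}\\
&\quad\le\big[u^{-p}w^{-\delta}(1+uw)^{1-p}(u+w)^p\big]^n,
\end{align*}
because $u+w\ge1+uw$. Let $\pi_0=1-p-\delta/2$ and $\pi_1=p-\delta/2$. Take $u=\sqrt{\pi_1/\pi_0}$ and $w=\delta/(2\sqrt{\pi_0\pi_1})$; here $w\ge1$ since $\delta\ge\delta_0$. The logarithm of the bracket is then
\[
H(\pi_0,\pi_1,\delta/2,\delta/2)-H(p)=H(\delta)-g(\delta).
\]
Summing over $e\in E$ gives at most $2^{H(\delta)n}$ further words.
\end{proof}

Let $r<C_p$ and $\gamma<\Gamma$, and let $\mathcal F$ be a family of at most $2^{2^{\gamma n}}$ observation functions. Fix $R$ with $\max\{r,\gamma\}<R<C_p$. Put
\begin{gather*}
\beta=2^{-n}|\B|,\quad L=\lceil2/(C_p-R)\rceil,\quad K=\lceil2^{\gamma n}\rceil+2,\\
t=24NK2^{-\Gamma n}+(n+1)(2K+2^{rn})+2.
\end{gather*}
For $f\in\mathcal F$ and a value $\psi$, put
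\[
\pi_\psi=2^{-n}|f^{-1}(\psi)|,\qquad k_\psi=\lceil12N^2\beta\pi_\psi\rceil+3n.
\]
A \emph{bundle} for $f$ with label $(\psi,e)$, where $e\in\B$, is a set of $k_\psi$ ordered pairs $(m,m')$. Its $2k_\psi$ indices must be distinct, and each pair must satisfy $f(x_m)=\psi$ and $x_{m'}\in x_m\oplus e\oplus\B$. Bundles are \emph{disjoint} if they share no index.

\begin{lemma}\label{lem:good}
For large $n$, some code has the following properties.
\begin{enumerate}
\item Every ball of radius $pn$ contains $x_m$ for at most $L$ messages $m$.
\item For all $S\subseteq\{0,1\}^n$ with $|S|\le2K$ and all $E\subseteq\B$ with $|E|\le2^{rn}$, at most $t$ messages have $x_m\in S\oplus E\oplus\B$.
\item For each $f\in\mathcal F$, every family of disjoint bundles contains fewer than $K$ pairs in total.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the code at random. Property 1 fails with probability at most $2^n(N\beta)^L\le2^{-n}$.

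For property 2, Lemma~\ref{lem:sumset} bounds the density of $S\oplus E\oplus\B$ by $4K2^{-\Gamma n}$. There are at most $2^{(n+1)(2K+2^{rn})}$ choices of $(S,E)$. By (F1), the failure probability is at most $1/4$.

For property 3, fix $f$ and labels $(\psi_j,e_j)_{j\le J}$, and write $k_j=k_{\psi_j}$. Disjoint pairs involve independent codewords. The expected number of disjoint families with these labels is therefore at most
\[
\prod_j\frac{(N^2\beta\pi_{\psi_j})^{k_j}}{k_j!}\le\prod_j4^{-k_j}.
\]
If $\sum_jk_j\ge K$, this is at most $2^{-K}2^{-3nJ}$. There are at most $2^{2nJ}$ sequences of $J$ labels. Summing over labels, over $J\ge1$ and over $f$ gives a failure probability of at most $|\mathcal F|2^{-K}\le1/4$.
\end{proof}

Fix such a code and an adversary $(f,(e_\psi))$. Choose a maximal disjoint family of bundles with labels of the form $(\psi,e_\psi)$, allowing labels to repeat. Let $I$ be its set of indices, so that $|I|<2K$.

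Let $S=\{x_m:m\in I\}$ and let $E$ be the set of all $e_\psi$. A message that lies in $I$ or has a witness in $I$ satisfies $x_m\in S\oplus E\oplus\B$. There are at most $t$ such messages.

Now fix $\psi$. Take a maximal collection of disjoint pairs $(m,m')$ outside $I$ in which $f(x_m)=\psi$ and $m'$ is a witness for $m$. It has fewer than $k_\psi$ pairs, since otherwise another bundle could be added to the family. Every remaining incorrectly decoded message with observation $\psi$ either occurs in this collection or has a witness in it. In both cases its codeword lies in $x_{m'}\oplus e_\psi\oplus\B$ for one of fewer than $2k_\psi$ indices $m'$. By property 1 there are at most $2Lk_\psi$ such messages.

Summing over $\psi$, the number of incorrectly decoded messages is at most
\[
t+2L\big(12N^2\beta+(3n+1)2^{rn}\big)=N2^{-\Omega(n)}.
\]
This proves the last assertion of Theorem~\ref{thm:main}. A circuit of size $2^{\gamma n}$ is described by $O(n2^{\gamma n})$ bits. Applying the assertion with an exponent between $\gamma$ and $\Gamma$ proves part (a).

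\subsection{Splitting the Block}\label{sec:split}

For the converse, fix a sequence of stochastic codes of rate $R$ and a number $\alpha\in(0,1]$. Split each word $x$ into a head $x\hd$ of length $a=\lfloor\alpha n\rfloor$ and a tail $x\tl$ of length $b=n-a$.

On the tail, the adversary adds a uniformly random word $Z$ of weight $\lfloor pb\rfloor$. This word is part of the shared randomness and costs no observation bits. Put $U=X\tl\oplus Z$ and $V=(M,X)$, and let $\mu_u$ be the law of $V$ given $U=u$.

\begin{definition}
A \emph{head strategy with parameter $T$} is a randomized rule that is given $X$, the value $u$ of $U$, and access to independent draws from $\mu_u$. It produces an error $e\in\{0,1\}^a$ and a partner $V'$, which is one of the draws or the symbol $\bot$. We require the following.
\begin{enumerate}
\item[(H1)] Given $U=u$, the expected number of draws is at most $T$. Also $\PP(V'=v'\mid V=v,U=u)\le T\mu_u(v')$ for $v'\ne\bot$.
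\item[(H2)] $\PP(V'\ne\bot)\ge2/5$. On this event, the law of $(V,V',X\hd\oplus e,U)$ is unchanged when $V$ and $V'$ are exchanged.
\item[(H3)] With probability $1-o(1)$, $|e|\le pa$, and $e$ can be recovered from the shared randomness and at most $rn$ bits. A Turing machine computes these bits in time $\mathrm{poly}(n)$ per draw plus $2^{\gamma'n}$, for a constant $\gamma'<\gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:split}
Suppose that there is a head strategy with
\begin{equation}\label{eq:cost}
(1-\alpha)C_p+\limsup_n\tfrac1n\log T<\min\{R,\gamma\}.
\end{equation}
Then the error probability is at least $1/6$ for large $n$.
\end{lemma}

\begin{proof}
Let $\sigma=\binom{b}{\lfloor pb\rfloor}$ and
\[
\lambda(u)=\PP\big(d(X\tl,u)=\lfloor pb\rfloor\big)=\sigma\,\PP(U=u).
\]
Then $\E[1/\lambda(U)]\le2^b/\sigma$. Put $K=T2^b/\sigma$. By \eqref{eq:cost}, $K$ is exponentially smaller than both $N$ and $2^{\gamma n}$.

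The law $\mu_u$ is the law of $V$ conditioned on $d(X\tl,u)=\lfloor pb\rfloor$. A draw from it is obtained by scanning independent copies of $V$ until one meets this condition, which takes $1/\lambda(u)$ copies on average. By (H1) and Wald's identity, the strategy consumes at most $K$ copies on average. We hardwire $\lceil100K\rceil$ copies, and these run out with probability at most $1/100$. By (H3) and (F2), the observation function has a circuit of size at most $2^{\gamma n}$.

Under $\mu_u$, each message has probability at most $1/(N\lambda(u))$. By (H1), the partner carries the message $M$ with probability at most $K/N=o(1)$. By (H2), the decoder errs on at least half of the probability mass on which there is a partner with a different message. The error probability is thus at least $1/5-1/100-o(1)$.
\end{proof}

\subsection{Finding an Exchangeable Partner}\label{sec:find}

Let $\mu$ be a distribution on a finite set with a symmetric relation $\sim$. Define a recursive procedure.

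\smallskip
\noindent$\Find(v,T)$: for $t=1,\dots,T$, draw a fresh $w$ from $\mu$. If $w\sim v$, call $\Find(w,t-1)$, and if that call returns $\bot$, stop and return $w$. If the loop ends, return $\bot$.
\smallskip

Let $s_t(v)=\PP(\Find(v,t)=\bot)$. Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$, and let $(G\varphi)(v)=\sum_{w\sim v}\mu(w)\varphi(w)$. The operator $G$ is self-adjoint and preserves nonnegativity.

\begin{lemma}\label{lem:find}
Let $V$ have law $\mu$ and let $V'=\Find(V,T)$.
\begin{enumerate}
\item For $w\neq\bot$, $\PP(V=v,V'=w)$ is symmetric in $v,w$ and is at most $T\mu(v)\mu(w)$.
\item $\langle s_T,Gs_T\rangle\le1/T$.
\item The expected number of draws, including those of recursive calls, is at most $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_t=Gs_t$. Then $s_0=1$ and $s_t=s_{t-1}(1-h_{t-1})$, so $s_t$ and $h_t$ decrease with $t$. For $v\sim w$,
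\[
\PP(V=v,V'=w)=\mu(v)\mu(w)\sum_{t=0}^{T-1}s_t(v)s_t(w),
\]
and otherwise this probability is zero. This gives part 1. These probabilities sum to at most $1$, which gives part 2.

Let $c_t(v)$ be the expected number of draws made by $\Find(v,t)$. Then $c_0=0$ and
\[
c_t=c_{t-1}+s_{t-1}(1+Gc_{t-1}).
\]
Set $\Psi_t=\langle c_t,1+(T-t)h_t\rangle$ and $\bar s_t=\langle s_t,1\rangle$. By self-adjointness,
\begin{align*}
\Psi_t={}&\big\langle c_{t-1},\,1+h_{t-1}+(T-t)\big(h_t+G(s_{t-1}h_t)\big)\big\rangle\\
&+\langle s_{t-1},1+(T-t)h_t\rangle .
\end{align*}
Since $G(s_{t-1}h_t)\le G(s_{t-1}h_{t-1})=h_{t-1}-h_t$, the first term is at most $\Psi_{t-1}$. Since $\langle s_{t-1},h_t\rangle\le\langle s_{t-1},h_{t-1}\rangle=\bar s_{t-1}-\bar s_t$, the second is at most $(T-t+1)\bar s_{t-1}-(T-t)\bar s_t$. Summing over $t$ gives $\langle c_T,1\rangle=\Psi_T\le T$.
\end{proof}

We apply the procedure with $\mu=\mu_U$, and with $(m,x)\sim(m',x')$ if $d(x\hd,x'^{\mathrm h})\le\delta a$. It never needs to read a message.

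\begin{lemma}\label{lem:push}
Let $0<\delta<\delta_1$ and $\alpha g(\delta)<r$. If $T=2^{O(n)}$ and $\PP(\Find(V,T)\ne\bot)\ge2/5$, then there is a head strategy with parameter $T$.
\end{lemma}

\begin{proof}
Let $V'=\Find(V,T)$. Lemma~\ref{lem:find} gives (H1). The recursion needs only a stack, so it runs on a multitape machine in time $\mathrm{poly}(n)$ per draw.

Let $\mathcal D$ be the set of coordinates on which the heads of $V$ and $V'$ differ, taken to be empty if $V'=\bot$. Pad $\mathcal D$ with the smallest remaining coordinates to size $\lfloor\delta a\rfloor$. Fix $q$ slightly below $q_\delta$. Let the bits of $e$ be independent, Bernoulli$(1/2)$ on $\mathcal D$ and Bernoulli$(q)$ elsewhere.

The word $X\hd\oplus e$ is uniform on $\mathcal D$, and elsewhere is a noisy copy of the common value of the two heads. Its conditional law is therefore symmetric in $V$ and $V'$. With Lemma~\ref{lem:find}, this gives (H2).

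Since $\delta/2+(1-\delta)q<p$, we have $|e|\le pa$ with probability $1-o(1)$. Generate $e$ from the indicator of $\mathcal D$ by Lemma~\ref{lem:sim}, with $Q$ equal to Bernoulli$(p)$. Up to an arbitrarily small excess, this costs
\[
\delta D(\tfrac12\|p)+(1-\delta)D(q\|p)
\]
bits per head coordinate. At $q=q_\delta$ this expression equals $g(\delta)$. Hence (H3) holds when $q$ is close to $q_\delta$.
\end{proof}

\subsection{Codes Near Capacity}

We next show that a reliable code of rate close to $C_p$ contains pairs at the distance predicted for a random code.

\begin{lemma}\label{lem:pairs}
Let $p<\tau<1/2$, $\delta_\tau=2\tau(1-\tau)$ and $\epsilon>0$. There is $\Delta>0$, depending only on $p,\tau,\epsilon,\alpha$, such that the following holds whenever $R\ge C_p-\Delta$ and the error probability tends to zero. Let $W$ be the output of a BSC$(\tau)$ with input $X\hd$. Draw $\tilde V=(\tilde M,\tilde X)$ afresh from the conditional law of $V$ given $(W,U)$. Then, for large $n$,
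\[
\PP\big(|d(X\hd,\tilde X\hd)-\delta_\tau a|\le\epsilon a\big)\ge19/20.
\]
\end{lemma}

\begin{proof}
In this proof we write bits as signs, multiply words coordinatewise, and let $x\cdot y=\frac1a\sum_ix_iy_i$. Put $\vartheta=1-2\tau$ and $\kappa=\vartheta/\theta\in(0,1)$. Realize $W$ as
\[
W_0=X\hd Z_1,\qquad W=W_0Z_2,
\]
where $Z_1,Z_2$ are independent noises with i.i.d.\ coordinates of means $\theta$ and $\kappa$.

For $p'<p$, the code is reliable against $Z$ on the tail and BSC$(p')$ noise on the head. By Fano's inequality, the resulting output has entropy at least $Rn+aH(p')+bH(p)-o(n)$. Adding further independent noise does not decrease entropy. Letting $p'\to p$, we find that the divergence of $(W_0,U)$ from the uniform distribution is at most $\Delta n+o(n)$.

Put $S=X\hd W=Z_1Z_2$ and $\tilde S=\tilde X\hd W$. They have the same law, so $\mathbf 1\cdot\tilde S=\vartheta+o(1)$ in probability. Given $(V,U,W,\tilde V)$, the coordinates of $Z_2$ are independent, with means
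\[
\kappa+\xi(S_i-\vartheta),\qquad \xi=\frac{\theta(1-\kappa^2)}{1-\vartheta^2}>0.
\]
Indeed, the conditional mean of $Z_{2,i}$ is an affine function of the sign $S_i$, and $\xi$ is the regression coefficient. Therefore, in probability,
\begin{equation}\label{eq:regress}
(Z_2-\kappa\mathbf 1)\cdot\tilde S=\xi\,(S\cdot\tilde S-\vartheta^2)+o(1).
\end{equation}

Let $\mathcal E$ be the event that the left side exceeds $\xi\epsilon$ in absolute value. The pair $(Z_2,\tilde S)$ is produced from $(W_0,U)$ by a fixed random map: draw $Z_2$, form $W$, and draw $\tilde V$ from $(W,U)$. Define the last step arbitrarily on pairs of probability zero.

If the input of this map were uniform, $Z_2$ would be independent of $(W,U)$, and hence of $\tilde S$. By Hoeffding's inequality, $\mathcal E$ would then have probability $\eta\le2\exp(-a\xi^2\epsilon^2/2)$. The data processing inequality gives
\[
\PP(\mathcal E)\log(1/\eta)\le\Delta n+o(n).
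\]
With $\Delta=\alpha\xi^2\epsilon^2/100$ we get $\PP(\mathcal E)\le1/40$ for large $n$.

By \eqref{eq:regress}, $|S\cdot\tilde S-\vartheta^2|\le2\epsilon$ with probability at least $19/20$. Finally, $d(X\hd,\tilde X\hd)=a(1-S\cdot\tilde S)/2$ and $\delta_\tau=(1-\vartheta^2)/2$.
\end{proof}

\subsection{Converse for $\gamma>\Gamma$}\label{sec:conv}

Let $r>0$ and $\gamma>\Gamma$. There are $\alpha\in(0,1]$ and $\delta\in[\delta_0,\delta_1]$ with
\begin{equation}\label{eq:param}
\alpha g(\delta)\le r,\quad(1-\alpha)C_p+\alpha(1-H(\delta))=\Gamma<C_p.
\end{equation}
In the first case of \eqref{eq:Gamma}, take $\delta=\delta_0$ and $\alpha=r/g(\delta_0)$. In the other two, take $\alpha=1$.

Perturbing these values, we obtain $\alpha$, $\tau\in(p,1/2)$ and $\epsilon>0$ such that $\delta:=\delta_\tau+\epsilon<\delta_1$, $\alpha g(\delta)<r$, and
\[
\gamma_0:=(1-\alpha)C_p+\alpha\omega<\min\{\gamma,C_p\}.
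\]
Here $\omega=1-H(\delta_\tau)+\epsilon\log\frac{1-\delta_\tau}{\delta_\tau}$. Take $\Delta$ from Lemma~\ref{lem:pairs}, and suppose that some $R>\max\{\gamma_0,C_p-\Delta\}$ is achievable.

Let $\mathcal G$ be the event that the distance estimate of Lemma~\ref{lem:pairs} holds and that $P(W|U)\ge2^{-a}/20$, where $P(w|u)$ is the conditional law of $W$. The second condition fails with probability at most $1/20$, so $\PP(\mathcal G)\ge9/10$. On $\mathcal G$ we have $V\sim\tilde V$.

Let $\nu$ be the law of BSC$(\tau)$ noise on the head. Given $U=u$, the triple $(V,\tilde V,W)$ takes the value $(v,\tilde v,w)$ with probability
\[
\mu_u(v)\mu_u(\tilde v)\,\frac{\nu(w\oplus x\hd)\,\nu(w\oplus\tilde x\hd)}{P(w|u)}.
\]
The sum of the numerator over $w$ is $\delta_\tau^d(1-\delta_\tau)^{a-d}$, where $d=d(x\hd,\tilde x\hd)$. On $\mathcal G$ we have $d\ge(\delta_\tau-\epsilon)a$. Hence, with $\Lambda=20\cdot2^{\omega a}$,
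\[
\PP(V=v,\tilde V=\tilde v,\mathcal G\mid U=u)\le\Lambda\,\mu_u(v)\mu_u(\tilde v)\,\mathbf 1\{v\sim\tilde v\}.
\]

Take $T=\lceil10\Lambda\rceil$, and let $s_T$ be as in Section~\ref{sec:find} for $\mu=\mu_U$. Given $U$, both $V$ and $\tilde V$ have law $\mu_U$. Using $s+s'-1\le ss'$ on $[0,1]^2$ and part 2 of Lemma~\ref{lem:find},
\[
2\E[s_T(V)]-1\le\E[s_T(V)s_T(\tilde V)]\le\frac1{10}+\frac\Lambda T\le\frac15.
\]
So $\Find$ returns a partner with probability at least $2/5$. The left side of \eqref{eq:cost} equals $\gamma_0$, and Lemmas~\ref{lem:push} and~\ref{lem:split} contradict reliability. Thus $\Cst\le\max\{\gamma_0,C_p-\Delta\}<C_p$.

\subsection{Converse for $r>C_p$}\label{sec:large}

We prove Theorem~\ref{thm:rest}(d). Choosing $\delta\in(\delta_0,\delta_1)$ in it and applying (F4) completes the proof of Theorem~\ref{thm:main}.

Suppose that $R>(1-2p+\delta)C_p$ is achievable. We must show that $R\le\bar R(\delta)$. Choose $D>0$ and $p'<p$ such that $C':=1-H(p')<r$ and
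\[
\tfrac12(1-R/C')<D<p-\delta/2.
\]
By Lemma~\ref{lem:sim} with $Q$ uniform, a circuit of size $O(n\log n)$ lets the adversary observe the output $W$ of a BSC$(p')$ with input $X$. Reliability implies $\PP(\phi(W)\ne M)\to0$. Let
\[
\mathrm{err}(m,w)=\max_{e\in\B}\PP(\phi(X\oplus e)\ne m\mid M=m,W=w).
\]
The adversary can play the maximizer for $(\phi(W),W)$. Hence $\E[\mathrm{err}(M,W)]\to0$.

By Fano's inequality, $I(X;W|M)\le(C'-R)n+o(n)$. Let $\hat x_i$ be the more likely value of $X_i$ given $(M,W_1,\dots,W_{i-1})$, and let $\epsilon_i\le1/2$ be its conditional error probability. By the chain rule and concavity of $H$,
\begin{align*}
I(X;W|M)&=\sum_i\E\big[H(p'+(1-2p')\epsilon_i)-H(p')\big]\\
&\ge2C'\,\E[d(X,\hat x)].
\end{align*}
By Markov's inequality, $\PP(d(X,\hat x)\le Dn)\ge2\eta$ for some constant $\eta>0$. It follows that at least $(\eta-o(1))N$ messages $m$ have a value $w_m$ with
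\[
\PP(d(X,\hat x)\le Dn\mid m,w_m)\ge\eta,\quad\mathrm{err}(m,w_m)<\eta/2.
\]
For such $m$, let $z_m$ be the value of $\hat x$ at $(m,w_m)$. Let $X_m$ have the law of $X$ given $(m,w_m)$ and $d(X,z_m)\le Dn$. Then $\PP(\phi(X_m\oplus e)=m)>1/2$ for every $e\in\B$.

Suppose that $d(z_m,z_{m'})\le\delta n$ for two such messages. Choose $z$ within $\delta n/2+1$ of both words, and take $X_m$ and $X_{m'}$ independent. Both $X_m\oplus z$ and $X_{m'}\oplus z$ lie in $\B$. So $X_m\oplus X_{m'}\oplus z$ decodes to each of $m$ and $m'$ with probability above $1/2$, which is impossible. Therefore $(\eta-o(1))N\le A(n,\delta n)$, and $R\le\bar R(\delta)$.\hfill$\square$

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

\subsection{Overlap of Hamming Balls}

Given words $x_1,\dots,x_N$, not necessarily distinct, call a pair $(i,y)$ \emph{ambiguous} if $y$ is within distance $pn$ of $x_i$ and of some $x_{i'}$ with $i'\ne i$.

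\begin{lemma}\label{lem:overlap}
There is $\rho=\rho(p)$, with $0<\rho<\min\{C_p,H(p)\}$, such that the following holds for each fixed $R>C_p-\rho$. Any $N\ge2^{Rn}$ words have at least $N2^{(H(p)-\rho)n-o(n)}$ ambiguous pairs. The term $o(n)$ does not depend on the words.
\end{lemma}

\begin{proof}
We choose a small constant $v_1>0$, and then $\zeta>0$ small in terms of $v_1$. Constants in $O(\cdot)$ and $\Theta(\cdot)$ expressions involving $\zeta$ and $v_1$ depend only on $p$.

\textbf{Step 1: parameters.} Put
\[
\tau=p+\zeta\theta,\quad v^*=\zeta(1-\zeta)\theta^2,\quad\ell=\zeta^{3/2},
\]
and $\rho=H(\tau)-H(p)-\ell$. Then $\rho=\Theta(\zeta)$ is positive. Let $I_s(v)$ be the mutual information of two bits with means $s$ and covariance $v$. It is smooth near $(s,v)=(p,0)$, with $I_s(0)=I_s'(0)=0$ and $I_s''(0)>0$. For $0\le v\le v_1$ define
\[
F(v)=I_\tau(v)-(1-\zeta)I_p\Big(\frac{v-v^*}{1-\zeta}\Big).
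\]
Then $F(v^*)=I_\tau(v^*)=O(\zeta^2)$, and $F'(v^*)=I'_\tau(v^*)=\Theta(\zeta)$ is positive. Moreover, $F''=O(\zeta)$ uniformly on $[0,v_1]$.

For small $v_1$ it follows that $F'=\Theta(\zeta)$ and $(vF')'>0$ on this interval. So $F$ is a convex function of $\log v$. With $\kappa=v^*F'(v^*)\ln2=\Theta(\zeta^2)$, we obtain
\begin{equation}\label{eq:F}
F(v)\ge F(v^*)+\kappa\log(v/v^*)\quad(0<v\le v_1).
\end{equation}
Also $F(v_1)\ge\ell$, because $F(v_1)-F(v^*)=\Theta(\zeta v_1)$.

\textbf{Step 2: points close to two words.} For $0<v\le v_1$ define a law $\Pi_v$ on bits $(X,X',Y)$ as follows. The bit $Y$ is Bernoulli$(\zeta)$. Given $Y=1$, the bits $X,X'$ are independent Bernoulli$(1-p)$. Given $Y=0$, they have means $p$ and covariance $(v-v^*)/(1-\zeta)$.

Under $\Pi_v$, the bits $X,X'$ have means $\tau$ and covariance $v$, and each differs from $Y$ with probability $p$. Furthermore,
\[
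H(Y|X,X')=J+F(v),\quad J:=H(\zeta)+2H(p)-2H(\tau).
\]
For $v_1<v\le\tau(1-\tau)$, let $\Pi_v$ be the mixture with covariance $v$ of two laws: $\Pi_{v_1}$, and the law with the same $(X,Y)$-marginal in which $X'=X$. Conditional entropy is concave, so in this range $H(Y|X,X')\ge J+F(v_1)\ge J+\ell$.

Let $j=\lfloor\tau n\rfloor$. For words $x,x'$ of weight $j$, put
\[
v(x,x')=|x\cap x'|/n-(j/n)^2.
\]
The words divide the coordinates into four cells. If $v=v(x,x')>0$, let $\Y(x,x')$ be the set of words $y$ having, in each cell, the number of ones prescribed by $\Pi_v$. We round these numbers and add a constant number of ones in $x\cap x'$, so that $y$ is within $pn$ of both words. Then $|y|=\zeta n+O(1)$ and
\begin{equation}\label{eq:Ysize}
|\Y(x,x')|=2^{nH(Y|X,X')-o(n)}.
\end{equation}

Steps 3 and 4 prove the following claim. \emph{Among any $L=\lceil2^{\ell n}\rceil$ indices whose words have weight $j$, some index $i$ belongs to at least $2^{(J+\ell)n-o(n)}$ ambiguous pairs $(i,y)$ with $|y|\le\zeta n+O(1)$.} If two of the indices have $v\ge v_1$, this follows from \eqref{eq:Ysize}. We therefore assume that $v<v_1$ for all pairs of distinct indices.

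\textbf{Step 3: many neighbors.} Put $\chi(x)=x-(j/n)\mathbf 1\in\mathbb R^n$. If $x,x'$ are i.i.d.\ words of weight $j$, then for each integer $k\ge1$,
\[
\E[v(x,x')^k]=n^{-k}\big\|\E[\chi(x)^{\otimes k}]\big\|^2.
\]
This quantity is nonnegative, convex in the law of $x$, and invariant under permutations of the coordinates. It is therefore smallest for the uniform law on words of weight $j$. Under that law, $v=v^*+O(1/n)$ with probability $2^{-nF(v^*)-o(n)}$.

Let $k$ be an even integer within $2$ of $\kappa n$, and put $\Xi=(v^*)^k2^{-nF(v^*)}$. For two independent uniform choices among our $L$ indices, we conclude that
\[
\E\big[v^k(v+1/n)\big]\ge\Xi\,2^{-o(n)}.
\]
Pairs with $v\le1/n$ contribute at most $2n^{-k-1}$, and pairs of equal indices contribute at most $1/L$. Both are negligible, since $\log(1/\Xi)=O(\zeta^2\log(1/\zeta))\,n$ and $\ell=\zeta^{3/2}$.

The variable $v$ takes at most $n+1$ values. So some value $v\in(1/n,v_1)$ is taken by a fraction at least $\Xi v^{-k}2^{-o(n)}$ of the pairs. By \eqref{eq:F}, one of the words, say $x$, has a nonempty set $\mathcal N$ of other words at covariance exactly $v$, with
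\[
|\mathcal N|\ge L\,\Xi\,v^{-k}2^{-o(n)}\ge2^{(\ell-F(v))n-o(n)}.
\]
By \eqref{eq:Ysize},
\begin{equation}\label{eq:sum}
\sum_{x'\in\mathcal N}|\Y(x,x')|\ge2^{(J+\ell)n-o(n)}.
\end{equation}

\textbf{Step 4: the sets are almost disjoint.} Take distinct $x',x''\in\mathcal N$, and let $y$ be uniform in $\Y(x,x')$. Coordinate $i$ belongs to $y$ with probability $\zeta\varphi(x_i)\varphi(x_i')(1+O(v_1+\zeta))$, where
\[
\varphi(s)=\frac p{1-p}+\frac{\theta s}{p(1-p)}.
\]
The word $x''$ has weight $(p+O(\zeta))n$. Its intersections with $x$, with $x'$ and with $x\cap x'$ each have size at most $(p^2+O(v_1+\zeta))n$. Both coefficients of $\varphi$ are positive, so
\begin{align*}
\frac{\E|y\cap x''|}{\zeta n}&\le\frac{p^3+2\theta p^2+\theta^2}{(1-p)^2}+O(v_1+\zeta)\\
&=1-p-\frac{p\theta}{1-p}+O(v_1+\zeta).
\end{align*}
On the other hand, every $y\in\Y(x,x'')$ has $|y\cap x''|=(1-p)\zeta n+O(1)$. By (F5), for small $v_1$ and $\zeta$,
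\[
|\Y(x,x')\cap\Y(x,x'')|\le2^{-c\zeta n}|\Y(x,x')|,
\]
where $c>0$ depends only on $p$. For small $\zeta$ we have $L2^{-c\zeta n}\to0$. The union of the sets $\Y(x,x')$ thus has at least half the size of the sum in \eqref{eq:sum}. This proves the claim.

\textbf{Step 5: summation.} For each $w\in\{0,1\}^n$, apply the claim after translation by $w$. Of the indices $i$ with $d(x_i,w)=j$, all but fewer than $L$ belong to $2^{(J+\ell)n-o(n)}$ ambiguous pairs $(i,y)$ with $d(y,w)\le\zeta n+O(1)$.

There are $N\binom nj$ pairs $(i,w)$ with $d(x_i,w)=j$. Since $R>C_p-\rho=1-H(\tau)+\ell$, the at most $2^nL$ exceptions form less than half of them. Each ambiguous pair $(i,y)$ is counted for at most $2^{H(\zeta)n+o(n)}$ centers $w$. The lemma follows from
\[
H(\tau)+J+\ell-H(\zeta)=H(p)-\rho.\qedhere
\]
\end{proof}

\subsection{The Attack}

Set $r_0=\rho C_p/7$, and let $0<r<r_0$. Since $\Gamma\ge C_p-r$, Theorem~\ref{thm:main}(a) covers $\gamma<C_p-r$. The lower bound $C_p-r$ for larger $\gamma$ is due to Langberg \cite{Langberg}; it also follows from Theorem~\ref{thm:rest}(a). It remains to show that no $R>C_p-r$ is achievable when $\gamma>C_p-r$.

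Choose $\alpha$ slightly below $r/\rho$, and a small $\epsilon>0$, such that
\[
\alpha(\rho+2\epsilon)<r,\qquad C_p-\alpha(\rho-\epsilon)<\min\{R,\gamma\}.
\]
With the notation of Section~\ref{sec:split}, put
\[
T=2\lceil2^{(C_p-\rho+\epsilon)a}\rceil,\qquad \Theta_0=\lceil2^{(H(p)-\rho-\epsilon)a}\rceil.
\]
Then \eqref{eq:cost} holds. By Lemma~\ref{lem:split}, it suffices to construct a head strategy with parameter $T$.

Make $T-1$ draws from $\mu_U$, and insert $V$ among them at a uniformly random position $i_0$. Given $U$, the resulting list is i.i.d.\ and independent of $i_0$. Denote its heads by $x_1,\dots,x_T$.

Go in a fixed order through the triples $(i,i',y)$ with $i<i'$ and with $y$ within $pa$ of both $x_i$ and $x_{i'}$. Select a triple if both of the following hold:
\begin{itemize}
\item each of $i$ and $i'$ occurs in fewer than $\Theta_0$ previously selected triples;
\item neither $(i,y)$ nor $(i',y)$ occurs in a previously selected triple.
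\end{itemize}
Let $\mathcal U$ be the set of indices that end up in fewer than $\Theta_0$ selected triples. For each $y$, at most one $i\in\mathcal U$ with $d(x_i,y)\le pa$ has $(i,y)$ unused, since otherwise a further triple would have been selected. Hence the words indexed by $\mathcal U$ have at most $2|\mathcal U|\Theta_0$ ambiguous pairs among themselves. Lemma~\ref{lem:overlap}, at length $a$, forces $|\mathcal U|<T/2$ for large $n$.

Let $\mathcal E_i$ consist of the words $x_i\oplus y$ for the selected triples containing $i$. Pad it to size $\Theta_0$ with other words of weight at most $pa$. Choose $e$ uniformly from $\mathcal E_{i_0}$. If $e$ comes from a selected triple, let the partner be the other entry of that triple, and otherwise let it be $\bot$.

Given the list, each selected triple is realized with probability $1/(T\Theta_0)$ in each of its two directions. A partner exists whenever $i_0\notin\mathcal U$. This proves (H2), and (H1) follows from a union bound over the draws.

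For (H3), let the shared randomness contain $\lceil2^{(\rho+2\epsilon)a}\rceil$ independent uniform words of length $a$ and weight at most $pa$. With probability $1-o(1)$ one of them lies in $\mathcal E_{i_0}$, and the first that does is uniform on $\mathcal E_{i_0}$. We use it as $e$. Its position takes fewer than $rn$ bits to describe.

There are $O(2^{3a})$ triples, and each is checked against $O(2^{2a})$ records. After the draws, the computation therefore takes time at most $2^{6\alpha n}$. Finally, $6\alpha<6C_p/7<C_p-r<\gamma$. This proves (H3), and with it Theorem~\ref{thm:small}.\hfill$\square$

\section{Proof of Theorem \ref{thm:rest} and Corollary \ref{cor:GV}}\label{sec:rest}

Part (d) was proved in Section~\ref{sec:large}.

\textbf{Part (a):} Take a random code of rate $R\in(r,\Gamma)$. Fix $E\subseteq\B$ with $|E|\le2^{rn}$, and reveal the codewords in increasing order. By Lemma~\ref{lem:sumset}, the conditional probability that $x_m\in x_{m'}\oplus E\oplus\B$ for some $m'<m$ is at most $\pi=2N2^{-\Gamma n}$. The number of such $m$ is thus stochastically dominated by a binomial variable with mean $N\pi$. The same holds with $m'>m$.

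By (F1) and a union bound over $E$, some code has both numbers at most $6N\pi+(n+1)2^{rn}+2=o(N)$ for every $E$. Taking $E=\{e_\psi\}$ bounds the number of messages with a witness, whatever $f$ is.

\textbf{Part (b):} Let $R,\gamma>\Gamma^*$. Choose $\alpha,\delta$ as in the definition of $\Gamma^*$, with $(1-\alpha)C_p+\alpha\bar R(\delta)<\min\{R,\gamma\}$. Put $T=4A(a,\delta a)$.

Fix $u$ and let $\bar s_T=\langle s_T,1\rangle$. If $\bar s_T>0$, apply (F3) to the distribution $\mu_us_T/\bar s_T$. With Lemma~\ref{lem:find}, this gives
\[
\bar s_T^2/A(a,\delta a)\le\langle s_T,Gs_T\rangle\le1/T.
\]
Hence $\bar s_T\le1/2$. By Lemmas~\ref{lem:push} and~\ref{lem:split}, $R$ is not achievable.

\textbf{Part (c):} Clearly $C\ge\Com$. In both cases every achievable rate $R$ is at most $r$, either because $R\le C_p$ or by part (b).

Given a deterministic code of such a rate, let $f$ be a uniformly random linear map. It has a circuit of size $O(n^2)$. The adversary guesses uniformly among the distinct codewords that have the observed value of $f$. The expected number of wrong candidates is at most $N2^{-\lfloor rn\rfloor}\le2$. By Jensen's inequality, the guess is correct with probability at least $1/3$ for every message.

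If $\phi$ is constant on the ball of radius $pn$ around the guess, the adversary uses the zero error. Otherwise it chooses uniformly between two errors that lead to different outputs. A message $m$ is then decoded incorrectly with probability at least $1/6$, unless $\phi$ equals $m$ on all of $x_m\oplus\B$. So a reliable code has $(1-o(1))N$ pairwise disjoint balls, and $R\le\Com$.\hfill$\square$

\textbf{Corollary~\ref{cor:GV}:} Under its hypothesis, \eqref{eq:param} and continuity give $\Gamma^*\le\Gamma$. The hypothesis and the Gilbert--Varshamov bound give $\Com=1-H(\delta_1)$. The three cases now follow, respectively, from Theorem~\ref{thm:main}(a), from Theorem~\ref{thm:rest}(a) and (b), and from Theorem~\ref{thm:rest}(c).\hfill$\square$

\section{Conclusion}

For $r>0$, the region in which bounded observations leave the Shannon capacity intact is $r<1-H(p)$, $\gamma<\Gamma(p,r)$, up to its boundary. For small $r$, the capacity on the other side of the threshold is $1-H(p)-r$.

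We have not determined the capacity everywhere. For $r_0\le r<C_p$ and $\gamma>\Gamma$, our bounds are not known to meet outside the range of Theorem~\ref{thm:rest}(c), although for deterministic codes they do under the hypothesis of Corollary~\ref{cor:GV}. We have made no attempt to optimize $r_0$. Our results also leave open the boundary $\gamma=\Gamma$ and the exact stochastic capacity for $r\ge C_p$. The codes of Theorem~\ref{thm:main}(a), like those of \cite{RWL}, are not efficient.

\appendices

\section{Proof of Lemma \ref{lem:sim}}\label{app:sim}

Cut the input into blocks of a large constant length $k$, and send the simulated output on the leftover coordinates verbatim. For each block, the shared randomness contains an independent list of i.i.d.\ samples from $Q^k$.

On a block with input $z$, the encoder draws $y^*$ from $W^k(\cdot|z)$. Let $\mathcal T$ be the set of words having the same joint type with $z$ as $y^*$, and let $j$ be the position of the first list entry in $\mathcal T$. Both $W^k(\cdot|z)$ and $Q^k$ are constant on $\mathcal T$. Therefore this entry has law $W^k(\cdot|z)$, and
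\[
\E[\log j]\le\E\Big[\log\frac1{Q^k(\mathcal T)}\Big]=D(W^k(\cdot|z)\|Q^k)+H(\mathcal T),
\]
where $H(\mathcal T)\le2\log(k+1)$.

The encoder sends a flag bit, followed by the shorter of two strings: the entry itself, or a prefix-free description of $j$ with $\log j+O(\log\log(j+2))$ bits. The expected length is at most $D(W^k(\cdot|z)\|Q^k)+O(\log k)$. The lengths for different blocks are independent and at most $k+1$. For large $k$, the length bound follows from Chebyshev's inequality.

Include in the shared randomness a value of $y^*$ for each block and each possible input. The encoder then performs one lookup per block in a table of constant size, which takes linear time in total.\hfill$\square$

\end{document}
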